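\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\Mset}[1]{\{\!\!\{#1\}\!\!\}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bin}{Bin}

\title{Canonical labeling of random graphs\\ in linear expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic algorithm that computes a canonical labeling of every graph and has expected running time $O(n+pn^2)$ on the random graph $G(n,p)$, uniformly over all $p\in[0,1]$. This extends the theorem of Babai and Ku\v{c}era from $p=1/2$ to all edge probabilities. For $p=O(1/n)$, it replaces the bound $O(n\log n)$ of Verbitsky and Zhukovskii, which holds with high probability, by the optimal bound $O(n)$, which holds also in expectation. The algorithm runs color refinement on the kernel of the graph, and only around the vertices where a tie remains to be broken. With high probability it is purely combinatorial; the exceptional inputs are handled with the help of Babai's quasi-polynomial algorithm.
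\end{abstract}

\section{Introduction}
\label{sc:intro}

A \emph{canonical labeling algorithm} numbers the vertices of an $n$-vertex input graph by $1,\ldots,n$ so that isomorphic inputs become identical after the renumbering. Isomorphism testing reduces to this task in linear time. In the worst case, a canonical labeling can be found in quasi-polynomial time by a theorem of Babai~\cite{Babai19}. This paper is about the average case. The input is the random graph $G(n,p)$, in which the $\binom n2$ possible edges appear independently with probability $p$. We aim at a running time linear in $n+m$, where $m$ is the number of edges. We write \emph{whp} (with high probability) for ``with probability $1-o(1)$ as $n\to\infty$''.

For $p=1/2$, the problem was solved long ago. Babai, Erd\H{o}s, and Selkow~\cite{BES} showed that whp a bounded number of rounds of \emph{color refinement} (\emph{CR}) separates all vertices. Babai and Ku\v{c}era~\cite{BK} made the failure probability so small that a slow exact method can be afforded on the remaining graphs. Their algorithm is correct on all inputs and has linear expected running time.

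Sparser graphs took much longer. Following Bollob\'as~\cite{Bol}, Czajka and Pandurangan~\cite{CzP}, and Mossel and Ross~\cite{MR}, it was proved by Gaudio, R\'acz, and Sridhar~\cite{GRS} that a bounded number of CR rounds whp suffices for $(1+\delta)\frac{\log n}{n}\le p\le\frac12$. This gives linear time above the connectivity threshold. Linial and Mosheiff~\cite{LM} obtained polynomial time whenever $np\to\infty$ and $p\le1/2$. The remaining range $p=O(1/n)$ was settled by Verbitsky and Zhukovskii~\cite{VZ}, whose algorithm whp succeeds in time $O(n\log n)$, and independently by Anastos, Kwan, and Moore~\cite{AKM}, whose analysis of CR covers all $p$. Both papers run CR until it stabilizes, for which the known time bound is $O((n+m)\log n)$~\cite{BBG}, and both algorithms may fail with probability $o(1)$. To our knowledge, already for $p=2/n$ neither a linear bound holding whp nor a polynomial bound on the expected time was known. We prove the linear bound in both senses and for every~$p$.

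\begin{theorem}\label{thm:main}
There are constants $C,\beta>0$ and a deterministic algorithm $\alg$ that computes a canonical labeling of every graph, such that for all $n$ and all $p\in[0,1]$ the running time $\tau$ of $\alg$ on $G(n,p)$ satisfies
\begin{enumerate}[\bf 1.]
\item $\bE\tau\le C(n+pn^2)$;
\item $\bP\bigl(\tau>C(n+m)\bigr)\le\exp\bigl(-\exp((\log n)^\beta)\bigr)$.
\end{enumerate}
\end{theorem}

The algorithm does not know $p$. Graphs are given by adjacency lists, and time is measured on a unit-cost RAM with words of $O(\log n)$ bits.

\begin{corollary}\label{cor:Gnm}
For all $n$ and $m$, the running time of $\alg$ averaged over all graphs on $\{1,\ldots,n\}$ with exactly $m$ edges is $O(n+m)$.
\end{corollary}

Recall that the \emph{core} of a graph is its largest subgraph of minimum degree at least~2. The \emph{kernel} is the multigraph on the vertices that have degree at least 3 in the core. Its edges are the paths of the core that join such vertices and have all inner vertices of core degree~2; a closed path gives a loop. We will see that a graph with a small enough kernel can be canonized in linear time. The main task is therefore to assign canonical names to nearly all vertices of the kernel.

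We use Babai's theorem in the following form~\cite{Babai19}: for some integer $b\ge1$, a canonical labeling of any $k$-vertex graph is computable in time $\exp(O(\log^b k))$.\footnote{This bound is insensitive to polynomial overheads, so the calls of Babai's algorithm can be charged in any standard model with unbounded memory.} Our parameters are
\begin{equation}\label{eq:param}
\ell=\bigl\lceil(\log_2n)^{1/(4b)}\bigr\rceil,\qquad \Delta=2^\ell,\qquad \rho=4\ell,\qquad N_0=2^{\ell^3}.
\end{equation}
Thus $\log n=\Delta^{o(1)}$ and $N_0=n^{o(1)}$. An event holds \emph{with overwhelming probability} (\emph{wop}) if it fails with probability $\exp(-\Omega(\sqrt\Delta))$, uniformly in $p$. A list $W(G)$ of distinct vertices, defined for every graph $G$, is \emph{invariant} if each isomorphism from $G$ to $G'$ takes $W(G)$ to $W(G')$ entry by entry.

\begin{theorem}\label{thm:naming}
There is a polynomial-time procedure computing an invariant list $W$ of kernel vertices of a graph $G$, such that the following holds for $G=G(n,p)$ with $pn\le\Delta/10$.
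\begin{enumerate}[\bf 1.]
\item Wop, the procedure takes time $O(n+m)$, and the kernel of $G-W$ has at most $N_0$ vertices.
\item Whp, either $W$ contains all kernel vertices of $G$, or $W$ is empty and the kernel of $G$ has at most $N_0$ vertices.
\end{enumerate}
\end{theorem}

Babai's algorithm is needed only for the exceptional inputs.

\begin{theorem}\label{thm:comb}
For every function $p=p(n)$, whp $\alg$ labels $G(n,p)$ in time $O(n+m)$ without calling Babai's algorithm.
\end{theorem}

\begin{remark}\label{rk:tail}
The form of the tail bound in Theorem~\ref{thm:main} reflects the worst-case complexity of the problem. Suppose that a canonical labeling algorithm runs on $G(n,1/n)$ in polynomial time except with probability $\exp(-\exp(\varepsilon(\log n)^\beta))$, where $\varepsilon,\beta\in(0,1]$. Given $k$-vertex graphs $H$ and $H'$, choose $n=\exp(O((\log k)^{1/\beta}))$ with $\exp(\varepsilon(\log n)^\beta)\ge k^3$. With probability at least $\exp(-O(k^2\log n))=\exp(-o(k^3))$, the first $k$ vertices of $G(n,1/n)$ span $H$ and have no other neighbors. Hence, for $R=G(n-k,1/n)$, the algorithm whp labels both disjoint unions $H\sqcup R$ and $H'\sqcup R$ in time $n^{O(1)}$. This is a Las Vegas isomorphism test with running time $\exp(O((\log k)^{1/\beta}))$. In particular, a tail bound $\exp(-n^\varepsilon)$ would place graph isomorphism in ZPP.
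\end{remark}

\paragraph{Related work.}
Backing up a fast algorithm with a slow exact one is the scheme of Babai and Ku\v{c}era~\cite{BK}. From Verbitsky and Zhukovskii~\cite{VZ} we take the reduction to the kernel and the separate treatment of vertices with tree-like neighborhoods. Their description of the CR-coloring is used in one case of Theorem~\ref{thm:comb}, but not in Theorem~\ref{thm:main}. Both \cite{VZ} and \cite{AKM} distinguish vertices by anti-concentration in growing neighborhoods, using the connection between CR and universal covers due to Angluin~\cite{Angluin}. The probability that two random trees are isomorphic also plays a central role in the work of Ding, Jiang, and Ma~\cite{DJM} on shotgun assembly. Our switching lemma adapts an argument of McKay~\cite{McKay} to the kernel, and the last step of our procedure is the zero forcing rule of~\cite{AIM}. For random regular graphs, linear-time canonization is discussed by Ku\v{c}era~\cite{Kucera} and posed as a question by Isaev et al.~\cite{IMMPTZ}. Our method relies on irregularity and does not answer that question.

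\paragraph{Structure of the paper and proof strategy.}
We can afford only a bounded number of CR rounds on the whole graph, and they do not separate all vertices of a sparse kernel. Less is needed, however. If some vertex has a canonical name and the neighbors of each vertex have distinct colors, then breadth-first search names the whole component. We therefore continue the refinement only around the vertices that still have two equally colored neighbors, and around a shrinking set of candidates for starting the search. After $r$ rounds, the proportion of such vertices is doubly exponentially small in $r$, so the costs of the rounds form a convergent series.

Section~\ref{sc:CR} describes the algorithm and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:naming}. Section~\ref{sc:kernel} proves the Main Lemma, which analyzes the procedure conditionally on the degrees and the initial colors in the kernel. This conditioning lets us treat the critical and the supercritical phases together. Theorems~\ref{thm:naming} and~\ref{thm:comb} are proved in Section~\ref{sc:proofs}. The dense range is easy and is left to Appendix~\ref{sc:dense}.

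\section{Color refinement: From invariant lists to canonical labeling}
\label{sc:CR}

Logarithms are natural unless a base is shown. In all estimates $n$ is large, and the implied constants do not depend on $n$ or $p$. Strings of total length $s$ over $\{0,\ldots,O(n)\}$ can be sorted lexicographically in time $O(s+\sqrt n)$: write each symbol as two digits in base $\Theta(\sqrt n)$ and apply radix sort~\cite[Section~3.2]{AHU}. The \emph{rank} of an object is its position in the sorted list of the distinct objects under consideration.

\subsection{Color refinement on the kernel}

Let $K$ be the kernel of a graph $G$. It is computable in linear time. Write $N=|V(K)|$, let $d_x\ge3$ be the degree of $x$ in $K$, and put $\vol(X)=\sum_{x\in X}d_x$ and $M=\vol(V(K))$. Every edge of $K$ consists of two \emph{half-edges}, which we call \emph{partners}. The \emph{far end} of a half-edge is the vertex at which its partner lies. Neighbors of and distances between kernel vertices refer to $K$, unless $G$ is mentioned. The set of vertices at distance at most $r$ from $X\subseteq V(K)$ is denoted by $\cB_r(X)$.

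The \emph{tag} $\chi_0(x)$ of a kernel vertex $x$ consists of its degree in $G$ and of one bit, which tells whether $x$ is adjacent in $G$ to a vertex of degree~1. CR on $K$ produces the colorings
\[
\chi_{r+1}(x)=\bigl(\chi_r(x),\ \Mset{\chi_r(\text{far end of }h): h\text{ is a half-edge at }x}\bigr).
\]
We write multisets as sorted lists and order the colors lexicographically.

\begin{claim}\label{cl:local}
The ranks of the $\chi_r$-colors on a given set $X\subseteq V(K)$ are computable in time $O\bigl((r+1)(\vol(\cB_r(X))+\sqrt n)\bigr)$.
\end{claim}

\begin{proof}
Find the sets $\cB_j(X)$, $j\le r$, by breadth-first search. For $j=0,\ldots,r$, compute the ranks of $\chi_j$ on $\cB_{r-j}(X)$ by radix sort, using the ranks from the previous step in place of the colors. Passing to ranks preserves both equality and order.
\end{proof}

A walk in $K$ is \emph{non-backtracking} if it never leaves a vertex through the half-edge by which it has just arrived. The non-backtracking walks of length at most $r$ from $v$ form a rooted tree $U_r(v)$, the truncated \emph{universal cover}. Each node of $U_r(v)$ carries the tag of the last vertex of the walk, and isomorphisms must preserve the root and the tags. The following fact is standard; cf.~\cite{Angluin}.

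\begin{claim}\label{cl:cover}
If $\chi_r(u)=\chi_r(v)$, then $U_r(u)\cong U_r(v)$.
\end{claim}

\begin{proof}
For a half-edge $h$ at $x$ with far end $y$, let $U_j(h)$ be the tagged tree of non-backtracking continuations of the step $h$ by at most $j$ further steps. We show by induction that $\chi_j(x)$ and $\chi_j(y)$ determine its isomorphism type. This is clear for $j=0$. For $j\ge1$, the subtrees below the root are the trees $U_{j-1}(g)$, where $g$ runs through the half-edges at $y$ other than the partner of $h$. They are determined by $\chi_{j-1}(y)$ and by the multiset of the $\chi_{j-1}$-colors of the far ends of these $g$. The latter is the multiset recorded in $\chi_j(y)$, less one copy of $\chi_{j-1}(x)$. It remains to note that the subtrees below the root of $U_r(v)$ are the trees $U_{r-1}(h)$ for $h$ at~$v$.
\end{proof}

\subsection{Graphs with a small kernel}

Let $H$ be a vertex-colored graph and $W$ a list of distinct vertices. We define $H_W$ as the graph $H-W$ in which each vertex is colored by the rank of the following pair: its old color, and the set of positions of its $H$-neighbors in $W$. This graph is computable in linear time.

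\begin{claim}\label{cl:extend}
Suppose that some isomorphism from $H$ to $H'$ takes $W$ to $W'$ entry by entry. Number the vertices of $H$ by listing first $W$ and then the remaining vertices in the order of a canonical labeling of $H_W$. Do the same for $H'$. Then the two renumbered graphs coincide.
\end{claim}

\begin{proof}
We have $H_W\cong H'_{W'}$, and equal ranks stand for equal pairs in these two graphs. The canonical labelings give an isomorphism from $H_W$ to $H'_{W'}$ that respects the numbering. Together with the map $W\to W'$, it is an isomorphism from $H$ to~$H'$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $H$ be a graph with at most $n$ vertices, at most $m$ edges, and vertex colors in $\{1,\ldots,n\}$, whose kernel has $k$ vertices. A canonical labeling of $H$ is computable in time $O(n+m)+\exp(O(\log^b(k+2)))$. Babai's algorithm is not called if $k=0$, or if $H$ is uncolored and the stable CR-coloring of $H$ gives distinct colors to its kernel vertices.
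\end{lemma}

\begin{proof}
If $k=0$, then each component has at most one cycle, and the classical methods take linear time. Namely, root the tree components at their centers, rank the isomorphism types of colored rooted trees~\cite{AHU}, encode each cycle by the least rotation or reflection of its sequence of tree types~\cite{Booth}, and sort the components.

Let $k>0$. For each core vertex $z$, compute the rank $t(z)$ of the type of the colored rooted tree hanging at $z$. Each half-edge $h$ of the kernel begins a path in the core. Let $w(h)$ be the word formed by the values of $t$ on the inner vertices of this path. For kernel vertices $x$ and $y$, let $D(x,y)$ be the multiset of the words $w(h)$ over all $h$ at $x$ with far end $y$; if $x=y$, we also record $t(x)$. The words have total length $O(n)$. Hence radix sort replaces the entries of the matrix $D$ by their ranks in time $O(n+m+k^2)$.

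Now run CR on $D$. That is, start with the colors $D(x,x)$ and repeatedly append to the color of $x$ the multiset of the pairs $(D(x,y),\text{color of }y)$, passing to ranks each time. This takes time $k^{O(1)}$. If the stable colors are distinct, they define a canonical order of the kernel vertices. Otherwise, encode $D$ by the usual gadgets as a graph with $k^{O(1)}$ vertices and obtain a canonical order from Babai's algorithm. Let $W$ be the resulting list of all kernel vertices.

If $H\cong H'$, then the map $W\to W'$ is an isomorphism from $D$ to $D'$. It extends to an isomorphism from $H$ to $H'$, because $D$ describes all components containing kernel vertices, and the other components of $H$ and $H'$ can be matched. Since $H_W$ has an empty kernel, Claim~\ref{cl:extend} and the case $k=0$ finish the labeling.

For the last assertion, suppose that $x$ and $x'$ have the same stable color in $D$. Then $t(x)=t(x')$, and the paths leaving $x$ can be matched with the paths leaving $x'$ so that their words and the colors of their far ends agree. At the far ends of two matched paths, the remaining paths can be matched in the same way, and so on. This yields an isomorphism between the universal covers of $H$ rooted at $x$ and at $x'$. Consequently, CR on $H$ does not distinguish $x$ from $x'$; see~\cite{Angluin} or~\cite[Lemma~2.1]{VZ}.
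\end{proof}

\subsection{Description of the naming procedure}
\label{ss:naming}

The procedure of Theorem~\ref{thm:naming} first computes $K$ and the tags. If $N\le N_0$, it returns the empty list. Otherwise it performs the following steps.

\begin{enumerate}[\bf 1.]
\item \emph{Refinement.} Put $T_{-1}=S_{-1}=V(K)$. For $r=0,\ldots,\rho$, compute the ranks of $\chi_r$ on $\cB_1(T_{r-1}\cup S_{r-1})$ and proceed as follows.
\begin{enumerate}[\bf (a)]
\item Let $T_r$ consist of the vertices of $T_{r-1}$ that have two distinct neighbors of the same $\chi_r$-color. For each $x\in T_{r-1}\setminus T_r$, store the ordering of its neighbors by their $\chi_r$-colors.
\item List the $\chi_r$-classes in $S_{r-1}$ in increasing order of color. Let $S_r$ be the union of the shortest initial segment containing at least $\sqrt N$ vertices.
\end{enumerate}
\item \emph{Seeds.} Let $W$ be the list of the vertices whose $\chi_\rho$-color is unique in $S_\rho$, in increasing order of color.
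\item \emph{Propagation.} Scan $W$ as a queue. If the current vertex is not in $T_\rho$, append those of its neighbors that are not yet in $W$, in the stored order.
\item \emph{Forcing.} While some vertex of $W$ has exactly one neighbor outside $W$, take the first such vertex and append this neighbor to $W$.
\end{enumerate}

No choice depends on the numbering of the input, so the output is invariant. As $\chi_r$ refines $\chi_{r-1}$, the set $T_r$ consists of \emph{all} kernel vertices with two distinct neighbors of the same $\chi_r$-color. Also, $|S_r|$ lies between $\sqrt N$ and $\sqrt N$ plus the size of the largest $\chi_r$-class.

By Claim~\ref{cl:local}, round $r$ of Step~1 takes time
\begin{equation}\label{eq:round}
O\bigl((r+1)(\vol(\cB_{r+1}(T_{r-1}\cup S_{r-1}))+\sqrt n)\bigr).
\end{equation}
Steps 2 and 3 take linear time. Let $L$ denote the set of kernel vertices that are outside $W$ after Step~3. Step~4 involves only the edges meeting $L$ and takes time $O(n+m+\vol(L)^2)$. In particular, the procedure always runs in polynomial time.

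\subsection{Derivation of Theorem~\ref{thm:main} and Corollary~\ref{cor:Gnm} from Theorem~\ref{thm:naming}}
\label{ss:derivation}

The algorithm $\alg$ works as follows.
\begin{enumerate}[\bf (i)]
\item Assign to each vertex of $G$ its degree and the multiset of the degrees of its neighbors. If these colors are pairwise distinct, number the vertices by their ranks and stop.
\item If $m>\frac12\binom n2$, replace $G$ by its complement.
\item Compute the invariant list $W$ as in Section~\ref{ss:naming}.
\item Label $G_W$ by Lemma~\ref{lem:small}, and output $W$ followed by the other vertices in this order.
\end{enumerate}
Isomorphic inputs follow the same branches. By Claim~\ref{cl:extend}, $\alg$ computes a canonical labeling of every graph. Its worst-case running time is $\exp(O(\log^bn))$.

Steps (i) and (ii) take time $O(n+m)$. If $\min\{p,1-p\}\ge\Delta/(10n)$, then wop $\alg$ stops in Step~(i), by Lemma~\ref{lem:dense}. Otherwise, by the Chernoff bound, wop the graph is complemented if and only if $p>1/2$. Since the complement of $G(n,p)$ is distributed as $G(n,1-p)$, Theorem~\ref{thm:naming} applies. Thus wop Step~(iii) takes linear time, and Step~(iv) takes time
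\[
O(n+m)+\exp(O(\ell^{3b}))=O(n+m)+\exp\bigl(O(\log^{3/4}n)\bigr)=O(n+m).
\]
We have shown that $\tau=O(n+m)$ wop. This gives Part~2 of Theorem~\ref{thm:main} with $\beta=1/(8b)$, where small $n$ are absorbed by the constant $C$. The exceptional inputs contribute at most
\[
\exp\bigl(O(\log^bn)-\Omega(\sqrt\Delta)\bigr)=o(1)
\]
to $\bE\tau$, and Part~1 follows.

For Corollary~\ref{cor:Gnm}, take $p=m/\binom n2$. Then $m$ is a most likely number of edges in $G(n,p)$, so it occurs with probability at least $n^{-2}$. Conditioning on it gives the uniform distribution and increases the probability of the exceptional inputs by a factor of at most $n^2$. Their contribution is still $o(1)$.

\section{Coloring the kernel of the random graph}
\label{sc:kernel}

In this section $G=G(n,p)$, and we write
\[
d=pn,\qquad q=d+2.
\]
The \emph{profile} of $G$ consists of the set $V(K)$, the degrees $d_x$, and the tags $\chi_0(x)$. Given a profile, let $\nu$ be the distribution of the tag at a uniformly random half-edge, that is, $\nu(a)=\vol(\chi_0^{-1}(a))/M$. Fix constants $\eta\in(0,1/3]$ and $C_0$; suitable values come from Lemma~\ref{lem:tame}. We call a profile \emph{tame} if
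\[
N>N_0,\qquad \max_x d_x\le\Delta,\qquad \sum_x d_x^2\le C_0nq^2,\qquad \max_a\nu(a)\le\min\Bigl\{1-\eta,\frac{C_0}{\sqrt d}\Bigr\}.
\]
For a tame profile, $N\le M\le\Delta N$ and $\Delta^{O(\rho)}=2^{O(\ell^2)}=N^{o(1)}$. We use this repeatedly.

\begin{lemma}[Main Lemma]\label{lem:main}
There are constants $c,r_1>0$, depending only on $\eta$ and $C_0$, with the following property. Let $1/2\le d\le\Delta/10$, condition $G$ on a tame profile, and run the naming procedure. Then, uniformly over such profiles,
\begin{enumerate}[\bf 1.]
\item wop, $|T_r\cup S_r|\le n\bigl(q^{-c2^r}+n^{-1/10}\bigr)$ for all $r_1\le r\le\rho$;
\item wop, $\vol(L)\le2^{O(\ell^2)}$;
\item whp, the final list $W$ contains all vertices of $K$.
\end{enumerate}
\end{lemma}

\subsection{Distribution of the kernel}

Fix a tame profile. At each kernel vertex $x$, number the $d_x$ incident edges of the core uniformly at random. The half-edges are then the pairs $(x,i)$ with $1\le i\le d_x$, and $K$ is described by a random perfect matching $P$ on this fixed $M$-element set. We call $P$ the \emph{pairing}. All probabilities concerning $P$ are conditional on the profile.

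\begin{lemma}\label{lem:switch}
Let $F$ be a set of disjoint pairs of half-edges with $\bP(F\subseteq P)>0$ and $2|F|+4\Delta^2<M$. For any two half-edges $h,h'$ not covered by $F$,
\[
\bP\bigl(\{h,h'\}\in P\bigm| F\subseteq P\bigr)\le\frac1{M-2|F|-4\Delta^2}.
\]
\end{lemma}

\begin{proof}
Consider a numbered graph with the given profile whose pairing contains $F$ and $\{h,h'\}$. Let $h$ lie at $x$ and $h'$ at $x'$. The set $\cB_1(\{x,x'\})$ has at most $2\Delta$ vertices. Hence there are at least $M-2|F|-4\Delta^2$ ordered pairs $(g,g')$ with $\{g,g'\}\in P\setminus F$ such that the vertices $y$ and $y'$ carrying $g$ and $g'$ are both outside this set.

Choose such a pair. Let $zx'$ be the edge of $G$ corresponding to $h'$, and let $yw$ be the edge corresponding to $g$. Here $z$ is either $x$ or an inner vertex of the core path from $x$ to $x'$. Similarly, $w$ is either $y'$ or an inner vertex of the core path from $y$ to $y'$. By the choice of $y$ and $y'$, the pairs $zy$ and $x'w$ are distinct non-edges of $G$. Replace $zx'$ and $yw$ by $zy$ and $x'w$. At each kernel vertex involved, the new edge takes the number of the removed one.

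This operation preserves the degrees in the core and the trees attached to it. Hence it preserves the profile, the number of edges, and the probability of the numbered graph. In the pairing, it replaces $\{h,h'\}$ and $\{g,g'\}$ by $\{h,g\}$ and $\{h',g'\}$, and leaves $F$ intact. It can be undone uniquely: $g$ is the new partner of $h$, and the two new edges are those corresponding to $g$ and $h'$. Thus different choices of the numbered graph and of $(g,g')$ have different outcomes, all of them with $F\subseteq P$. The bound follows.
\end{proof}

Adding the pairs one at a time, we obtain
\begin{equation}\label{eq:spread}
\bP(F\subseteq P)\le(2/M)^{|F|}\qquad\text{whenever }|F|\le M/8.
\end{equation}
In the same way, any given perfect matching equals $P$ with probability at most
\begin{equation}\label{eq:transfer}
\prod_{i=0}^{M/2-2\Delta^2-1}\frac1{M-2i-4\Delta^2}\le\frac1{(M-4\Delta^2-1)!!}\le\frac{M^{2\Delta^2}}{(M-1)!!}.
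\end{equation}
Call a set of pairings \emph{rare} if its probability under the \emph{uniform} distribution on all $(M-1)!!$ pairings is $\exp(-\Omega(\Delta^4))$. Since $M^{2\Delta^2}=\exp(o(\Delta^3))$, the bound \eqref{eq:transfer} shows that wop $P$ avoids any given rare set.

\subsection{Proof of the Main Lemma}

In Sections~\ref{ss:cycles} and~\ref{ss:treelike}, the multigraph $K$ is generated by a uniformly random pairing, with the degrees and the tags taken from the fixed profile. The colorings $\chi_r$ and the sets $T_r$, $S_r$, and $L$ are defined for any pairing. Note that \eqref{eq:spread} holds for the uniform pairing too.

\subsubsection{Short cycles and expansion}
\label{ss:cycles}

Loops and pairs of parallel edges count as cycles. We call $v$ \emph{tree-like} if $\cB_{3\rho}(v)$ induces a tree, and we write $B$ for the set of all other vertices.

\begin{claim}\label{cl:cycles}
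Outside a rare event, $|B|\le2^{O(\ell^2)}$. Also, $\bE|B|\le2^{O(\ell^2)}$.
\end{claim}

\begin{proof}
Call a cycle short if its length is at most $J=6\rho+1$. At most $(M\Delta)^j$ sets of $j$ pairs of half-edges can form a cycle of length $j$. Put $t=15(2\Delta)^J$. By \eqref{eq:spread}, the probability that $K$ has $t$ vertex-disjoint short cycles is at most
\[
\frac1{t!}\Bigl(\sum_{j=1}^J(2\Delta)^j\Bigr)^t\le\Bigl(\frac{2e(2\Delta)^J}t\Bigr)^t\le e^{-t}\le e^{-\Delta^4}.
\]
Suppose that a maximal family of disjoint short cycles has fewer than $t$ members. For $v\in B$, the ball $\cB_{3\rho}(v)$ contains a short cycle, and hence it meets the family. Therefore $|B|\le tJ\cdot2\Delta^{3\rho}=2^{O(\ell^2)}$. The bound on $\bE|B|$ follows since $Ne^{-t}\le1$.
\end{proof}

\begin{claim}\label{cl:expansion}
Outside a rare event, every $X\subseteq V(K)$ with $\Delta^5\le\vol(X)\le M/2$ is joined to its complement by more than $\vol(X)/(20\log M)$ edges.
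\end{claim}

\begin{proof}
Fix $s$ with $\Delta^5\le s\le M/2$, and let $z=(s/(M-s))^{1/3}\le1$. As all degrees are at least 3 and $N\le M/3$, the number of sets of volume $s$ is at most
\[
z^{-s}\prod_x(1+z^{d_x})\le z^{-s}(1+z^3)^{M/3}=\Bigl(\frac{M^M}{s^s(M-s)^{M-s}}\Bigr)^{1/3}\le\Bigl((M+1)\binom Ms\Bigr)^{1/3}.
\]
Suppose that exactly $j$ edges leave such a set. Their half-edges in the set can be chosen in at most $M^j$ ways. The other $s-j$ half-edges in the set are paired among themselves, which has probability
\[
\binom{M/2}{(s-j)/2}\Big/\binom M{s-j}\le\binom M{s-j}^{-1/2}\le M^{j/2}\binom Ms^{-1/2}.
\]
Since $\binom Ms\ge2^s$, the probability that such a set exists for given $s$ and $j\le s/(20\log M)$ is at most
\[
(M+1)^{1/3}M^{3j/2}\,2^{-s/6}\le Me^{-s/25}.
\]
Summing over $s$ and $j$ gives at most $M^3e^{-\Delta^5/25}$.
\end{proof}

\subsubsection{Distinguishing tree-like vertices}
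\label{ss:treelike}

Consider a finite rooted tree of height $r$, together with a complete binary subtree of height $r$ that has the same root. Give the $2^r$ leaves of this subtree independent tags with distribution $\nu$, and give all other nodes arbitrary fixed tags. Let $a_r$ be the supremum of the probability that the result is isomorphic to a prescribed tagged tree, taken over all these choices and all prescribed trees.

\begin{claim}\label{cl:trees}
There are constants $c_0>0$ and $r_0\ge2$, depending only on $\eta$ and $C_0$, such that $a_r\le q^{-c_02^r}$ for all $r\ge r_0$.
\end{claim}

\begin{proof}
In a tree of height $r+1$, two of the subtrees below the root are random and independent, and the others are fixed. An isomorphism with the prescribed tree determines the unordered pair of the types of the two random subtrees. Hence $a_{r+1}\le2a_r^2$, and so $2a_r\le(2a_s)^{2^{r-s}}$ for $r\ge s$. It suffices to find $s=O(1)$ with $2a_s\le q^{-1/4}$.

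If $d$ exceeds a large constant, we can take $s=0$, because $a_0\le C_0/\sqrt d$. Suppose that $d$ is below this constant. There is a set $A$ of tags with $\eta\le\nu(A)\le1-\eta$. Indeed, take a single tag of probability at least $\eta$ if there is one, and otherwise add tags until their total probability reaches $\eta$. The number of nodes with tags in $A$ is an isomorphism invariant, and it is a constant plus a $\Bin(2^s,\nu(A))$ variable. Thus $a_s=O((\eta2^s)^{-1/2})$, and a large constant $s$ will do.
\end{proof}

\begin{claim}\label{cl:pair}
Let $u\ne v$ and $r_0\le r\le\rho$. If an event $\cE$ is determined by the partners of the half-edges at $u$ and $v$, then
\[
\bP\bigl(\cE,\ v\notin B,\ \chi_r(u)=\chi_r(v)\bigr)\le2a_r\bP(\cE).
\]
\end{claim}

\begin{proof}
We expose the pairing in three stages, and we may abort on the way.

\emph{Stage 1.} Expose the partners of all half-edges at $\cB_{r-1}(u)\cup\cB_{r-2}(v)$. This determines $\cE$, $U_r(u)$, and $U_{r-1}(v)$. Abort if two walks in $U_{r-1}(v)$ end at the same vertex. Next, look for a complete binary subtree of $U_{r-1}(v)$ of height $r-1$, rooted at $v$, with two unexposed half-edges at the endpoint of each leaf. Abort if there is none. Otherwise choose one by a fixed rule, and call these $k=2^r$ half-edges \emph{special}.

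\emph{Stage 2.} Expose the partners of all non-special half-edges at $\cB_{r-1}(v)$. Abort if one of the partners is special. Now $U_r(v)$ is known, except for the tags of the $k$ leaves reached through the special half-edges. These are the leaves of a complete binary subtree of height $r$.

\emph{Stage 3.} Expose the partners of the special half-edges. Abort if one of the partners is special.

Before Stage~3, only $N^{o(1)}$ pairs have been exposed. Thus each non-aborting $k$-tuple of partners has conditional probability at most $(M-N^{o(1)})^{-k}\le2M^{-k}$, as $k\le\Delta^4$. This is twice the probability of the same tuple under independent uniform sampling of half-edges, which produces independent tags with distribution $\nu$. Therefore, given the first two stages, the probability that we do not abort and that $U_r(v)\cong U_r(u)$ is at most $2a_r$.

By Claim~\ref{cl:cover}, it remains to check that we never abort when $v$ is tree-like. In this case the walks in $U_r(v)$ end at distinct vertices, so only the existence of the binary subtree in Stage~1 needs an argument. If the distance between $u$ and $v$ is at least $2r$, choose any two branches at $v$. Otherwise, $\cB_{r-1}(u)$ lies inside the tree induced by $\cB_{3\rho}(v)$, and we choose two branches at $v$ not containing $u$; this is possible because $d_v\ge3$. In both cases, the vertices at depths $r-1$ and $r$ in the chosen branches are at distance at least $r$ from $u$. Hence the edges between these two levels are not exposed in Stage~1. Since all degrees are at least 3, the required subtree exists.
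\end{proof}

As $2^\rho=\Delta^4$, Claims~\ref{cl:trees} and~\ref{cl:pair} and the union bound over $u$ and $v$ give the following.

\begin{claim}\label{cl:unique}
Outside a rare event, every tree-like vertex has a $\chi_\rho$-color that no other vertex has.
\end{claim}

For the intermediate rounds we need a concentration inequality~\cite[Theorem~2.19]{Wormald}. Suppose that a function $f$ of a uniform pairing of $M$ points changes by at most $\lambda$ when two pairs are replaced by two other pairs on the same four points. Then
\begin{equation}\label{eq:wormald}
\bP(|f-\bE f|\ge t)\le2\exp\bigl(-t^2/(M\lambda^2)\bigr).
\end{equation}
Let $Z_r$ be the number of ordered pairs of distinct vertices with the same $\chi_r$-color.

\begin{claim}\label{cl:ties}
Outside a rare event, for all $r_0\le r\le\rho$,
\[
|T_r|\le2a_r\sum_xd_x^2+2N^{0.6}\qquad\text{and}\qquad Z_r\le2a_rN^2+2N^{1.6}.
\]
\end{claim}

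\begin{proof}
If $x\in T_r$, then either $x$ has a neighbor in $B$, or $x$ has distinct neighbors $u,v$ with $v\notin B$ and $\chi_r(u)=\chi_r(v)$. Apply Claim~\ref{cl:pair} to the event that $x$ is adjacent to both $u$ and $v$, and sum over $x,u,v$. There are always at most $\sum_xd_x^2$ triples for which this event holds. Hence $\bE|T_r|\le2a_r\sum_xd_x^2+\Delta\bE|B|$. Similarly, $\bE Z_r\le2a_rN^2+N\bE|B|$. By Claim~\ref{cl:cycles}, $\Delta\bE|B|=N^{o(1)}$.

Replacing two pairs can affect the $\chi_r$-color of a vertex, or its membership in $T_r$, only if this vertex is within distance $r+1$ of one of the four half-edges involved. So $|T_r|$ changes by at most $N^{o(1)}$, and $Z_r$ by at most $N^{1+o(1)}$. By \eqref{eq:wormald}, deviations of $N^{0.6}$ and $N^{1.6}$, respectively, have probability at most $\exp(-N^{0.2-o(1)})$.
\end{proof}

\subsubsection{Completing the proof of the Main Lemma}

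We return to the pairing $P$ of the random graph. By \eqref{eq:transfer}, wop it satisfies the conclusions of Claims~\ref{cl:cycles}, \ref{cl:expansion}, \ref{cl:unique}, and~\ref{cl:ties}. Assume that it does.

\emph{Part 1.} A $\chi_r$-class has at most $1+\sqrt{Z_r}$ vertices. Using tameness and Claim~\ref{cl:trees}, we get
\[
|T_r|+|S_r|\le2C_0nq^{2-c_02^r}+\sqrt2\,nq^{-c_02^{r-1}}+O(n^{0.8}).
\]
Since $q\ge2$, Part~1 follows with $c=c_0/4$ and a large enough constant $r_1$.

\emph{Part 2.} Consider $W$ after Step~3. Every edge between $W$ and $L$ has its $W$-end in $T_\rho$. By Claim~\ref{cl:unique}, every vertex of $T_\rho$ has a neighbor in $B$. Hence there are at most $\Delta^2|B|=2^{O(\ell^2)}$ such edges. By Claim~\ref{cl:expansion}, one of the sets $W$ and $L$ has volume $2^{O(\ell^2)}$. On the other hand, all tree-like vertices of $S_\rho$ are seeds, so
\[
|W|\ge\sqrt N-|B|\ge2^{\ell^3/2-1}.
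\]
Thus the small set is $L$.

\emph{Part 3.} Suppose that a non-empty set $L'\subseteq L$ remains outside $W$ after Step~4. Let $i$ edges have both ends in $L'$, and let $j$ edges have exactly one end in $L'$. Then $3|L'|\le2i+j$. Since forcing has stopped, each vertex of $W$ adjacent to $L'$ is incident to at least two of these $j$ edges. The number $t$ of vertices covered by the $i+j$ edges therefore satisfies
\[
t\le\frac{2i+j}3+\frac j2\le\frac56(i+j).
\]
Moreover, $t\le2\vol(L)\le\sqrt N$. So some $t\le\sqrt N$ vertices span at least $k=\lceil6t/5\rceil$ edges. By \eqref{eq:spread}, for a given $t$ this has probability at most
\[
\binom Nt\binom{\lfloor t^2\Delta^2/2\rfloor}{k}\Bigl(\frac2M\Bigr)^k\le\Bigl(\frac{eN}t\Bigr)^t\Bigl(\frac{et\Delta^2}N\Bigr)^k\le\bigl(e^2\Delta^2N^{-1/12}\bigr)^k,
\]
where we used $k-t\ge k/6$. The sum over $t\ge1$ is $o(1)$. \qed

\section{Proofs of Theorem~\ref{thm:naming} and Theorem~\ref{thm:comb}}
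\label{sc:proofs}

We keep the notation $G=G(n,p)$, $d=pn$, and $q=d+2$, and we assume that $d\le\Delta/10$.

\subsection{Degrees and tags}

Write $\log^+z=\max\{\log z,0\}$.

\begin{claim}\label{cl:volume}
Wop, $G$ has maximum degree at most $\Delta$, and
\begin{equation}\label{eq:volume}
\sum_{v\in X}(1+\deg_Gv)\le34\,y\Bigl(q+\log^+\frac ny\Bigr)
\end{equation}
for all $X\subseteq V(G)$ and all real $y\ge\max\{|X|,\sqrt n\}$.
\end{claim}

\begin{proof}
A given vertex has degree at least $\Delta$ with probability at most $(ed/\Delta)^\Delta\le e^{-\Delta}$. Next, let $\sqrt n\le s\le n$ be an integer and put $t=8s(q+\log(n/s))$. The number of edges meeting a given $s$-element set is dominated by $\Bin(sn,p)$. It reaches $t$ with probability at most $(esd/t)^t\le e^{-t}$. There are at most $(en/s)^s\le e^{t/8}$ such sets. Hence wop, for all $s$, the left-hand side of \eqref{eq:volume} is at most $s+2t\le17s(q+\log(n/s))$ for every $s$-element set. To finish, extend $X$ to a set of size $s=\min\{\lceil y\rceil,n\}$.
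\end{proof}

We also use the following consequence of Freedman's inequality~\cite{Freedman}. Let $f$ be a function of $s$ independent random variables, each of which takes a certain default value with probability at least $1-\pi$. Suppose that changing one variable changes $f$ by at most $\lambda$. The increments of the Doob martingale of $f$ are then at most $\lambda$ in absolute value and have conditional variances at most $\lambda^2\pi$. Therefore
\begin{equation}\label{eq:freedman}
\bP(|f-\bE f|\ge t)\le2\exp\Bigl(-\frac{t^2}{2\lambda^2s\pi+2\lambda t/3}\Bigr).
\end{equation}

\begin{lemma}\label{lem:tame}
There are absolute constants $\eta\in(0,1/3]$ and $C_0$ such that, for $d\ge1/2$, wop either $N\le N_0$ or the profile of $G$ is tame. If $d\ge4$, then wop $N>N_0$.
\end{lemma}

\begin{proof}
Under the conclusion of Claim~\ref{cl:volume}, the $i$-th largest degree in $G$ is at most $34(q+\log(n/i))$ for $i\ge\sqrt n$, and it is always at most $\Delta$. This gives $\sum_xd_x^2=O(nq^2)$. It remains to bound $\nu$. Let $n_k$ be the number of vertices of degree $k$ in $G$. By \eqref{eq:freedman}, applied to the edge indicators with $\lambda=2$, wop $|n_k-\bE n_k|\le n^{0.9}$ for all $k$.

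\emph{Large $d$.} Let $d\ge4$. The number of edges minus the number of vertices is the same for $K$ as for the union of the components of $G$ that meet $K$, and it is non-positive for every other component. Hence $M/2\ge m-n$. Wop $m\ge0.45dn$, so $M\ge0.4dn$ and $N\ge M/\Delta>N_0$. The vertices with a given tag have a common degree $k\le\Delta$ in $G$, so their volume in $K$ is at most
\[
kn_k\le n(n-1)p\,\bP\bigl(\Bin(n-2,p)=k-1\bigr)+\Delta n^{0.9}=O(n\sqrt d).
\]
Thus $\max_a\nu(a)=O(1/\sqrt d)$. In particular, $\max_a\nu(a)\le1/2$ when $d$ is at least a suitable constant $d_0\ge4$.

\emph{Bounded $d$.} Let $1/2\le d\le d_0$. Taking $C_0\ge\sqrt{d_0}$, we only need to show that $\max_a\nu(a)\le1-\eta$. Let $I$ consist of the isolated vertices of $G$ and of the vertices of degree 1 adjacent to kernel vertices. Condition on $I$ and on $G-I$, which determine the kernel. We may assume that $N>N_0$, that $\max_xd_x\le\Delta$, and that $|I|\ge e^{-d_0}n/2$; the last inequality holds wop because $|I|\ge n_0$.

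The graphs consistent with the conditioning are exactly those obtained by leaving each vertex of $I$ isolated or joining it to one kernel vertex. Each such edge multiplies the probability of the graph by $p/(1-p)$. Hence the vertices of $I$ make their choices independently, and each of them chooses any particular kernel vertex with probability
\[
\theta=\frac p{1-p+Np}=\Theta(1/n).
\]
A kernel vertex is left without a neighbor of degree 1 with probability $(1-\theta)^{|I|}$. This lies in $[2\eta,1-2\eta]$ for a suitable constant $\eta>0$. Let $Y$ be the total volume of these kernel vertices. By \eqref{eq:freedman} with $\lambda=\Delta$, $s\le n$, and $\pi=N\theta$, we have $|Y-\bE Y|\le\eta M$ except with probability $\exp(-\Omega(N/\Delta^2))$. Thus wop $\eta M\le Y\le(1-\eta)M$. Since the tag records whether a vertex is counted in $Y$, we get $\max_a\nu(a)\le1-\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:naming}}

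If $N\le N_0$, the procedure returns the empty list in linear time, and both assertions hold. This happens wop when $d\le1/2$. Indeed, a given vertex then lies in a component with more than $\Delta$ vertices with probability at most $\bP(\Bin(\Delta n,p)\ge\Delta)\le e^{-\Delta/6}$. Also, $G$ has $\Delta$ disjoint cycles with probability at most $(\sum_{j\ge3}d^j)^\Delta/\Delta!\le1/\Delta!$. So wop $N\le\Delta^2\le N_0$.

Let $d\ge1/2$. By Lemma~\ref{lem:tame}, we may assume that the profile is tame. Part~2 of the theorem is now Part~3 of the Main Lemma. For Part~1, assume the conclusions of Claim~\ref{cl:volume} and of Parts~1 and~2 of the Main Lemma, all of which hold wop. Every kernel vertex of $G-W$ is a kernel vertex of $G$, and hence it belongs to $L$. Thus the kernel of $G-W$ has at most $2^{O(\ell^2)}\le N_0$ vertices. Moreover, Steps 2--4 take linear time. It remains to bound the cost of Step~1.

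Rounds $0,\ldots,r_1$ take time $O(n+m)$ in total. Let $r_1\le r<\rho$, and put
\[
y=n\bigl(q^{-c2^r}+n^{-1/10}\bigr),\qquad g=34\bigl(q+c2^r\log q\bigr)=q^{O(r)}.
\]
We have $|T_r\cup S_r|\le y$. Since $d_x\le\deg_Gx$, repeated application of \eqref{eq:volume} shows that $\cB_j(T_r\cup S_r)$ has at most $yg^j$ vertices and volume at most $yg^{j+1}$. By \eqref{eq:round}, round $r+1$ takes time $O(yq^{C_1r^2})$ for an absolute constant $C_1$. Enlarging $r_1$ if necessary, we may assume that $C_1r^2-c2^r\le-r$ for all $r\ge r_1$. As $2\le q\le\Delta$, the total cost of these rounds is at most a constant times
\[
n\sum_{r\ge r_1}q^{-r}+\rho\,n^{9/10}\Delta^{C_1\rho^2}=O(n)+n^{9/10}2^{O(\ell^3)}=O(n).
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:comb}}

The time bound is given by Theorem~\ref{thm:main}. As in Section~\ref{ss:derivation}, we may assume that $d\le\Delta/10$, and by passing to subsequences we may treat $d\ge4$ and $d<4$ separately. If $W$ contains all kernel vertices, then $G_W$ has an empty kernel, and Babai's algorithm is not called. For $d\ge4$, this is whp the case by Lemma~\ref{lem:tame} and Part~2 of Theorem~\ref{thm:naming}.

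For $d<4$, there is whp only one other possibility: $W$ is empty, and Lemma~\ref{lem:small} is applied to the uncolored graph $G$. Here we use \cite[Theorem~1.2]{VZ}. It implies that, for $p=O(1/n)$, whp the stable CR-coloring of $G(n,p)$ gives distinct colors to all vertices of degree at least 3 in the core. By Lemma~\ref{lem:small}, Babai's algorithm is again not called. \qed

\appendix

\section{The dense range}
\label{sc:dense}

Vertices of a dense random graph are distinguished by the degrees of their neighbors~\cite{CzP,MR}. We include a short proof with the failure probability that we need.

\begin{lemma}\label{lem:dense}
If $\min\{p,1-p\}\ge\Delta/(10n)$, then wop no two vertices of $G(n,p)$ have both the same degree and the same multiset of degrees of their neighbors.
\end{lemma}

\begin{proof}
The property is preserved under complementation, so let $p\le1/2$ and $d=pn$. Fix $u\ne v$ and expose all pairs containing $u$ or $v$. Among the other vertices, let $X$ consist of those adjacent to $u$ but not to $v$, and let $Y$ consist of those adjacent to neither. By the Chernoff bound, $|X|\ge d/4$ and $|Y|\ge n/5$ except with probability $e^{-\Omega(d)}$. In this case all values of $\Bin(|Y|,p)$ have probability at most $C_2/\sqrt d$, for an absolute constant $C_2\ge1$.

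Choose $X'\subseteq X$ of size $k=\lfloor\sqrt d/(eC_2)\rfloor$, and expose all remaining pairs except those between $X'$ and $Y$. The degrees of all neighbors of $u$ and $v$ outside $X'$ are now known. The degrees in $X'$ are independent shifted $\Bin(|Y|,p)$ variables. For $u$ and $v$ to have the same multiset, these $k$ degrees must form a prescribed multiset. This has probability at most $k!\,(C_2/\sqrt d)^k\le e^{-k}$. The union bound over $u$ and $v$ gives $n^2e^{-\Omega(\sqrt d)}=e^{-\Omega(\sqrt\Delta)}$.
\end{proof}

\end{document}
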